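# Finding and proving the periodic ground states of every generalized Ising model that satisfies the Peierls condition

Claude

*Autonomous unpublished manuscript*

## Abstract

The ground state of a lattice model can be proved by matching a periodic upper bound on the energy with a lower bound computed on a finite block. These bounds are known to converge, but a proof requires them to meet at a finite size. We present an algorithm with a guarantee of termination. In any dimension $d\ge2$, for any finite range and any number of species, it halts exactly when the Hamiltonian has finitely many periodic ground states and satisfies the Peierls condition. It returns all of these ground states with a finite proof. The new ingredient is a lower bound that is checked on finitely many length scales and then applies on all of them. It shows that the optimal Peierls constant is computable. When the ground states are the translates of one structure, we also prove that the MAX-MIN bound of Huang et al. becomes exact on a finite block once a single local function is added to its clusters.

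## Introduction

Generalized Ising models, or cluster expansions, describe ordering in alloys, oxides and magnets, and their ground states determine the zero-temperature phase diagram. Huang et al. [1] bracket the ground state energy between a MAX-SAT upper bound and a MAX-MIN lower bound. The latter redistributes the interactions over a finite block. They prove convergence as the cells and blocks grow, and observe that the bounds usually meet. They give no condition under which this must happen.

Later work has the same limitation. Wang and Navascués [2] obtain an $O(1/L)$ error for a linear programming bound on blocks of size $L$. They solve the planar problem exactly for nearest-neighbor models with at most three species and next-nearest-neighbor models with two, and show that the unrestricted problem is undecidable. Ronceray and Le Floch [3] find finite exactness in all their examples, without a general theorem. Paul and Refael [4] prove asymptotic convergence of a hierarchy for continuous spins. An example of Miękisz [5], with non-periodic ground states, shows that redistribution need never become exact.

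The natural class in which to ask for termination is that of the Peierls condition, the basic hypothesis of Pirogov–Sinai theory [6]. It is usually verified through the criterion of Holsztyński and Slawny [7], which starts from an interaction already written in unfrustrated form. Van Enter, Fernández and Sokal [8, Appendix B] discuss this verification and warn that identifying ground states may be undecidable. To our knowledge, no procedure has been shown to succeed on the whole class.

In this paper we give such a procedure. The obstacle is that a network of domain walls can have structure on arbitrarily many scales, while individual walls can have negative energy. We first set up the problem and state the results. We then define a finite certificate, prove that it yields a lower bound, and prove that certificates exist to any accuracy.

Several tools are adapted from earlier work: ellipticity of interfacial energies [9], surface tensions of lattice systems [10], selection of scales by monotonicity along lines [11], the cut-off argument behind Caccioppoli inequalities [12], and rounding by exponential clocks [13]. Standard facts about functions of bounded variation (BV) are in [14].

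## Notation and Background

We merge all sub-sites of a primitive cell, so that a configuration $\sigma$ assigns one of finitely many species (at least two) to each $x\in\mathbb Z^d$. Let $E_x(\sigma)$ be the sum of the cluster terms attached to $x$, with rational effective cluster interactions (ECIs). A ground state minimizes the lower limit of the average of $E_x$ over large cubes.

Let $G$ be a finite nonempty set of periodic configurations, closed under translation, with common period $p$ and common energy per site $e_G$. Put
$$\varphi_x=p^{-d}\sum_{y\in\{0,\dots,p-1\}^d}E_{x+y}-e_G .$$
Fix $W=[-R,R]^d$, with $R\ge p$, so that $\varphi_x$ depends only on the sites in $x+W$.

A site $x$ has *phase* $g\in G$ if $\sigma=g$ on $x+W$. Otherwise it is a *defect*, and we write $n_x=1$ for defects and $n_x=0$ for other sites. Adjacent non-defects have the same phase, and $\varphi_x=0$ at every non-defect.

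A *finite perturbation* differs from some $g\in G$ at finitely many sites. With $N=\sum_x n_x$, the Peierls constant is
$$\rho^*(G)=\inf\Big\{\tfrac1N\sum_x\varphi_x(\sigma):\ \sigma\text{ a finite perturbation},\ N>0\Big\}.\tag{1}$$

Suppose $\rho^*>0$. Restricting any configuration to a large cube shows that its energy per site is at least $e_G$ plus $\rho^*$ times its lower density of defects. Hence $G$ is exactly the set of periodic ground states. The Hamiltonian satisfies the *Peierls condition* if $\rho^*(G)>0$ for some $G$. If instead $\rho^*<0$, repeating a perturbation periodically gives an energy below $e_G$.

**Theorem 1.** *There is an algorithm that computes $\rho^*(G)$ to any prescribed accuracy from the ECIs, $G$ and $W$. Consequently there is an algorithm that, given only the ECIs, halts if and only if the Peierls condition holds. It then returns all periodic ground states, their exact energy, and a positive lower bound on $\rho^*$.*

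This covers rotational variants and coexisting unrelated structures.

**Theorem 2.** *Suppose that $G$ consists of the translates of one configuration and that $\rho^*(G)>0$. Allow the block energy of [1] to include translates of $n_0$ with coefficients summing to zero. Then the MAX-MIN bound equals $e_G$ on some finite block.*

We also need continuum notation. Let $e_a$, $a\in G$, be the standard basis of $\mathbb R^G$.

- A *field* is a measurable map from $\mathbb R^d$ to the simplex spanned by the $e_a$. A *partition* is a locally BV field with values among the $e_a$.
- The *phase field* $v$ of $\sigma$ equals $e_g$ on the unit cell around each site of phase $g$. Defects receive one fixed label.
- The *wall* $(a,b,\nu)$ equals $e_a$ on one side of a hyperplane and $e_b$ on the side into which the unit normal $\nu$ points.
- The *jump matrices* are the elements of the subspaces $V_{ab}=(e_b-e_a)\otimes\mathbb R^d$, $a\neq b$.

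Matrices carry the Euclidean norm. For a positively one-homogeneous $f$, the measure $f(Dw)$ has density $f((e_b-e_a)\otimes\nu)$ on the interface from $a$ to $b$. We write $Q(z,s)$ for the axis-parallel cube with center $z$ and half-side $s$.

Constants $C$ may depend on the model and on $f$, but not on configurations, scales, or the parameters $M,\kappa$ below. We assume $|G|\ge2$. If $|G|=1$, the phase field is constant, and the same proof applies with $f=0$ and all steps concerning walls, including (C3), omitted.

## Method formulation

We converge upper and lower bounds on $\rho^*$. Since any positive lower bound proves the ground states, the two bounds never have to meet exactly.

### Obtaining the upper bound

Minimizing $\sum(\varphi_x-\rho n_x)$ over perturbations inside a box is a MAX-SAT problem of the kind treated in [1]. The smallest ratio (1) found in boxes of increasing size decreases to $\rho^*$.

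### Coarse-graining the phase field

Let $U_i$ be the uniform probability density on $Q(0,2^{i-1})$. Define
$$K_{i,l}=U_{i+1}*\dots*U_l,\qquad K_l=K_{-\infty,l},\qquad v_l=K_l*v .$$
The kernels $K_l$ are smooth dilates of one another, and $v_l=K_{i,l}*v_i$. For $l\ge i+2$, the kernel $K_{i,l}$ is supported in $Q(0,2^l)$, has Lipschitz constant at most $C2^{-l(d+1)}$, and satisfies
$$K_{i,l}\le2^{-ld},\qquad K_{i,l}\ge2^{-(l+1)d}\ \text{ on }Q(0,2^{l-2}).\tag{2}$$
The lower bound follows from Chebyshev's inequality for $K_{i,l-1}$ in each coordinate.

The change of an interfacial energy under coarse-graining is
$$L^f_{i,l}(y)=K_{i,l}*f(\nabla y)-f(\nabla(K_{i,l}*y)).$$
For $f=|\cdot|$ we denote it by $D_{i,l}(y)$, which is nonnegative.

To measure departure from a flat wall, write $v_c^\pm=v_c(x\pm t)$ and set
$$\lambda_k(x)=2^{-k}\operatorname*{avg}_{t\in Q(0,2^{k+3})}\sum_{c\in G}\big[v_c(1-v_c^+)(1-v_c^-)+(1-v_c)v_c^+v_c^-\big],$$
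$$\Delta_k(z)=\operatorname*{avg}_{Q(z,2^{k+3})}\lambda_k,\qquad \Theta_k(z)=2^{-k}\min_{a\ne b}\operatorname*{avg}_{Q(z,2^{k+1})}(1-v_a-v_b).$$
The cubic terms in the bracket cancel. Thus $\Delta_k(z)$ is a linear form in $v$ plus a quadratic form with bounded kernel, and it is weak-$*$ continuous.

**Lemma 1.**

*(a) For a finite perturbation, $\sum_{k\ge0}\int\Delta_k\le16dN$ and $\int|Dv|\le3dN$.*

*(b) A field with $\Delta_k(z)=0$ is a constant $e_g$ or a wall in $Q(z,2^{k+3})$.*

*(c) Every field satisfies $\Theta_k\le C\Delta_k$.*

*Proof.* (a) For $\{0,1\}$-valued $v_c$, the bracket equals
$$\tfrac12\big[(v_c-v_c^+)^2+(v_c-v_c^-)^2-(v_c^+-v_c^-)^2\big].$$
Hence $\int\Delta_k=\delta_k-\delta_{k+1}$, where
$$\delta_k=2^{-k}\operatorname*{avg}_{t\in Q(0,2^{k+3})}\sum_c\|v_c(\cdot+t)-v_c\|_1 .$$
At most $2dN$ pairs of adjacent sites have different labels. This gives $\delta_0\le16dN$ and the bound on $Dv$.

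(b) Let $S$ be the part of the cube where $v_c>0$, and let $x_1,x_2$ be interior density points of $S$. The measure of $\{t:x\pm t\in S\}$ is continuous in $x$ and positive at $(x_1+x_2)/2$. The second term of the bracket therefore forces $v_c=1$ almost everywhere near this midpoint.

So the density points form an open convex set on which $v_c=1$. The first term gives the corresponding statement for $\{v_c<1\}$. Each phase present therefore occupies the intersection of the cube with a half-space. Across a generic point of its boundary lies another phase, which must occupy the complementary half-space.

(c) Scale to $k=0$, $z=0$, and suppose that $\Delta_0/\Theta_0\to0$ along a sequence. By (b), a weak-$*$ limit contains at most two phases $a,b$. For every other $c$, the mass of $v_c$ in $Q(0,4)$ tends to zero. For $x\in Q(0,2)$, the first term of the bracket then has average at least $v_c(x)/2$ over $t\in Q(0,2)$. Hence $\Theta_0\le C\Delta_0$, a contradiction. ∎

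### Lower bound calculation

Fix $r=\lceil\log_2(40d^2)\rceil$. A *certificate* consists of rationals $\rho$, $\varepsilon>0$, $\Lambda$, $\Gamma\ge1$, positive integers $j_0,M$, and a function $f(A)=|A|\,P(A/|A|)$, where $P$ is a rational polynomial.

Put $\psi=\varphi-\rho n$, and regard $\psi$ and $n$ as measures on the lattice. With $J=2M+r$, define for any field $v$
$$\Phi(v)=\Big[\frac1M\sum_{j=M+1}^{2M}\Big(K_{j,J}*L^f_{0,j}(v_0)+\Gamma\,U_{J+3}*(\Delta_0+\Delta_j)\Big)+\varepsilon D_{0,J+2}(v_0)+\Delta_J\Big](0).$$
The certificate must satisfy three conditions.

**(C1)** The function $f$ is $\Lambda$-Lipschitz and convex on each $V_{ab}$. Moreover $16\sqrt d\,128^d\Lambda\le\Gamma\le\varepsilon M$ and $M\ge r+2$.

**(C2)** For $j_0<j\le j_0+M$ and every $\sigma$,
$$\int_{[0,p]^d}\big[K_j*\psi-f(\nabla v_j)+\varepsilon\,U_{j+6}*n+\Gamma\Delta_j\big]>0,$$
unless $\int_{[0,p]^d}U_{j+6}*n=0$. In that case all terms vanish.

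**(C3)** Every field satisfies $\max\{\Phi(v),\,1-\tau(v)\}>0$, where
$$\tau(v)=\min_{a\ne b}\int_{Q(0,2^{J+1})}(1-v_a-v_b).$$

Each condition, if true, can be confirmed in finite time. Condition (C1) is semialgebraic and hence decidable by Tarski's theorem. Condition (C2) is a finite list of strict inequalities between computable numbers.

In (C3), the functional depends on $v$ in a bounded cube and is weak-$*$ continuous, so it attains its minimum. Replacing $v$ by its averages over a grid of mesh $\delta$ changes it by at most a computable multiple of $\delta$. Indeed, the kernels involved are smooth or, for $\Delta_k$ and $\tau$, indicators of polytopes. The minimum is therefore computable from finite nets.

**Proposition 1.** *A certificate implies $\rho^*\ge\rho-60d\varepsilon$.*

*Proof.* We first show that $\Phi(v)\ge0$ for every field with values among the $e_a$. By (C3) we may assume $\tau(v)<1$, attained at $a,b$. A point of any third phase in $Q(0,2^J+1)$ then has $\lambda_0\ge1/2$. Since $|\nabla K_0|\le2\sqrt d$, the remainder
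$$Z=\nabla v_0-(e_b-e_a)\otimes\nabla v_{0,b}$$
satisfies $|Z|\le8\sqrt d\,16^d\Delta_0$ on $Q(0,2^J)$. Jensen's inequality on $V_{ab}$ gives $L^f_{0,j}(v_0)\ge-2\Lambda K_{0,j}*|Z|$. By (2) and (C1), the $\Gamma\Delta_0$ term in $\Phi$ absorbs this loss.

Now let $v$ be the phase field of a finite perturbation, and put
$$F_k=\int f(\nabla v_k),\qquad P_k=\int|\nabla v_k|,\qquad S_k=\int\Delta_k .$$
Summing (C2) over period cells gives
$$\sum_x\psi_x\ge F_j-\varepsilon N-\Gamma S_j\qquad(j_0<j\le j_0+M).\tag{3}$$
Applying $\Phi\ge0$ to all translates of $v(2^k\,\cdot)$ and integrating gives, for every $k$,
$$F_k\ge\frac1M\sum_{j=M+1}^{2M}\big(F_{k+j}-\Gamma S_k-\Gamma S_{k+j}\big)-\varepsilon(P_k-P_{k+J+2})-S_{k+J}.\tag{4}$$

Choose $k_1$ uniformly in $(j_0,j_0+M]$, and choose independent increments $k_{i+1}-k_i$ uniformly in $(M,2M]$. This chain visits any $M$ consecutive scales at most once, so it visits each given scale with probability at most $1/M$.

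Iterate (4) along the chain, starting from (3). We have $F_k\to0$, because $v$ is constant outside a bounded set. The sequence $P_k$ decreases, and the intervals $[k_i,k_i+J+2)$ overlap at most three times. Lemma 1(a) yields
$$\sum_x\psi_x\ge-\varepsilon N-3\varepsilon\cdot3dN-\frac{3\Gamma}{M}\,16dN\ge-60d\varepsilon N.\qquad∎$$

It remains to show that certificates exist. From now on $\rho\le\rho^*$, so that $\sum\psi_x\ge0$ for all finite perturbations.

### Surface tension of domain walls

We repeatedly patch two configurations. Let $0\le K\le1$ be Lipschitz with compact support, and let $\omega$ be uniform in $(0,1)$. Use $\sigma$ where $K(x/s)>\omega$ and $\sigma'$ elsewhere.

A given window is split with probability $O(\operatorname{Lip}K/s)$, and splitting costs nothing at a site where $\sigma$ and $\sigma'$ have the same phase. The expected energy is therefore
$$\sum_x\big[K(x/s)\psi_x(\sigma)+(1-K(x/s))\psi_x(\sigma')\big]+O(m_K\operatorname{Lip}K/s).\tag{5}$$
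Here $m_K$ counts the sites whose windows meet $s\operatorname{supp}K$ and that have no common phase. Taking $\sigma'=g\in G$ gives
$$\sum_xK(x/s)\psi_x(\sigma)\ge-C\,m_K\operatorname{Lip}K/s.\tag{6}$$

Consider a sequence of configurations and scales $s\to\infty$. We call $(w,\mu)$ a *limit* on an open set if, on that set:

- the rescaled phase fields converge to $w$ in $L^1_{\rm loc}$;
- the measures $s^{1-d}\sum n_x\delta_{x/s}$ converge weakly to a locally finite measure;
- the measures $s^{1-d}\sum\psi_x\delta_{x/s}$ converge weakly to $\mu$.

Define $T(a,b,\nu)$ as the infimum of $\mu(Q)$. Here $Q$ ranges over open unit cubes centered at $0$ with two faces normal to $\nu$, and $(w,\mu)$ ranges over limits near $\overline Q$ in which $w$ is the wall $(a,b,\nu)$ through $0$.

A sharp junction of $a$ and $b$ shows $T\le C$. Replacing a configuration by $a$ outside a slightly smaller cube shows $T\ge-C$. We regard $T$ as a one-homogeneous function on jump matrices.

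Call $f$ *elliptic* if $\int[f(Dw)-f(D\bar w)]\ge0$ whenever $\bar w$ is a wall or a constant and the partition $w$ agrees with it outside a compact set.

**Lemma 2.**

*(a) Let $(w,\mu)$ be a limit and let $K\ge0$ be Lipschitz with compact support in its domain. If $w$ is a wall or a constant, then $\int K\,d\mu\ge\int K\,T(Dw)$.*

*(b) $T$ is elliptic and is convex on each $V_{ab}$.*

*Proof.* (a) By (6), $\mu\ge0$ wherever $w$ is locally constant. Consider a cube of side $t$ centered on the wall, with two faces parallel to it. Rescaling the sequence and translating by vectors of $p\mathbb Z^d$ shows that this cube has $\mu$-measure at least $Tt^{d-1}$. Tile a layer around the wall by such cubes with $|\mu|$-null boundaries, and let $t\to0$.

(b) Fix a wall type and $\delta>0$. Take a nearly optimal sequence and patch it to the sharp junction using (5). Choose $K$ supported in $(1-\kappa)Q$ and equal to one on $(1-2\kappa)Q$, with $\kappa<\delta$ small. For arbitrarily large $s_0$ this gives a block $s_0Q$ with energy at most $(T+\delta)s_0^{d-1}$, which agrees with the sharp junction in its outer margin.

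Let $w$ be a polyhedral partition, and discretize it at a scale $s\gg s_0$. Pave each face, away from its edges, with copies of the corresponding block, rounding their centers to $p\mathbb Z^d$. Rounding produces only steps of bounded height in the margins. As $s\to\infty$, the energy divided by $s^{d-1}$ is at most
$$\int T(Dw)+C\delta\int|Dw|+o(1).\tag{7}$$
For fixed blocks, the number of defects per unit face area is bounded.

If $w$ is constant outside a compact set, (7) and $\sum\psi_x\ge0$ give $\int T(Dw)\ge0$.

Suppose instead that $w$ is a compact perturbation of a wall. Repeat it periodically along the wall and shrink the result. These partitions converge to the wall while keeping the same face types and the same energy per unit area. A diagonal sequence of their lattice realizations is admissible in the definition of $T$. This proves ellipticity for polyhedral $w$.

The same argument applied to a fine sawtooth gives $T(A+A')\le T(A)+T(A')$ for linearly independent $A,A'\in V_{ab}$. A wide, thin island of $b$ inside $a$ gives $T(A)+T(-A)\ge0$. Thus $T$ is convex on $V_{ab}$, and hence continuous.

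For general $w$ we use the density theorem of [15]: a finite-perimeter partition of a cube is an $L^1$ limit of polyhedral partitions along which $\int g(Dw)$ converges for every continuous one-homogeneous $g$.

Apply it in a cube containing the perturbation. Restore $\bar w$ outside a concentric cube on whose boundary the traces converge along a subsequence. Convergence of the total perimeter and lower semicontinuity show that the discarded shell has arbitrarily small perimeter when it is thin. Ellipticity therefore passes to the limit. ∎

**Lemma 3.** *For every $\varepsilon'>0$ there is an elliptic $f=|A|P(A/|A|)$, with $P$ rational, that is convex on each $V_{ab}$ and satisfies $f\le T+\varepsilon'$ on unit jump matrices.*

*Proof.* Rotating the normal argument of $T$ preserves convexity and ellipticity. Average over rotations with a smooth density concentrated near the identity. The result is smooth off the origin and uniformly close to $T$. The spaces $V_{ab}$ meet only at $0$, so it extends to a one-homogeneous $f_0$ that is smooth on all nonzero matrices.

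Approximate $f_0+\delta|\cdot|$ in $C^2$ on the unit sphere by a rational polynomial, closely enough that $f-f_0$ is convex. Convex one-homogeneous functions are elliptic by Jensen's inequality, so $f$ is elliptic. Take $\delta$ small. ∎

### Passing from the lattice to a coarse scale

**Lemma 4.** *For each $\varepsilon>0$ there is $\varepsilon'>0$ with the following property. If $f$ is Lipschitz and one-homogeneous, and $f\le T+\varepsilon'$ on unit jump matrices, then there are $\Gamma,j_0$ such that for all $j\ge j_0$ and all $\sigma$,*
$$K_j*\psi\ge f(\nabla v_j)-\varepsilon\,U_{j+6}*n-\Gamma\Delta_j.\tag{8}$$

*Proof.* Take counterexamples with $j,\Gamma\to\infty$. Translate by $p\mathbb Z^d$ so that the evaluation point stays bounded, and rescale lengths by $s=2^j$.

Let $B$ be the rescaled value of $U_{j+6}*n$. The perimeter in $Q(0,31)$, the energy term and the $f$ term are all $O(B)$. Hence $B>0$ and $\Delta_j=o(B)$. Pass to a subsequence.

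If $B\to\infty$, the energy term is at least $-C$ by (6), and the $f$ term is bounded. So (8) holds.

If $B\to0$, the relative isoperimetric inequality shows that one label fills all but $O(B^{d/(d-1)})$ of the cube. Defects occupy volume $O(B/s)$. By (6) the energy term is at least $-o(B)$, and $\nabla v_j=o(B)$. Again (8) holds.

Otherwise BV compactness gives a limit $(w,\mu)$. By Lemma 1(b), $w$ is a wall or a constant near the support of the kernel. Lemma 2(a) shows that the energy term minus the $f$ term is at least $-C_d\varepsilon'B-o(1)$, where $C_d$ depends only on $d$. The choice $\varepsilon'=\varepsilon/(2C_d)$ gives a contradiction. ∎

### Passing from one coarse scale to the next

The errors in this step must vanish on flat walls and be of second order in their tilt. Otherwise they would accumulate over the scales. Fix $f$ from Lemma 3, and put $\gamma(\xi)=\sqrt{1+|\xi|^2}-1$.

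For $A_1=(e_b-e_a)\otimes\nu/\sqrt2$, define
$$X_1(A)=|A|-A_1\cdot A,\qquad\tilde f(A)=f(A)-\nabla f(A_1)\cdot A .$$
On unit matrices $X_1(A)=|A-A_1|^2/2$, so Taylor's formula gives $|\tilde f|\le CX_1$.

Use coordinates $(x',x_d)$ with $x_d$ along $\nu$. Let $w^h$ be the partition equal to $e_a$ below the graph of $h(x')$ and to $e_b$ above it.

**Lemma 5.** *Let $Q$ be a cube in these coordinates whose vertical range contains $[-1,1]$. Let $0\le K\le1$ be Lipschitz and supported at distance at least $1/2$ from $\partial Q$. If $\kappa<1/4$ and $h$ is Lipschitz with $|h|\le\kappa$, then every partition satisfies*
$$\int K\tilde f(Dw)\ge-C\Big[\kappa\int_QX_1(Dw)+\|w-w^h\|_{L^1(Q)}+\kappa\int\gamma(\nabla h)+\kappa^{-2}\int h^2\Big].$$
*For every $g\in G$ it also satisfies*
$$\int Kf(Dw)\ge-C\|w-e_g\|_{L^1(\operatorname{supp}K)}.\tag{9}$$

*Proof.* For (9), replace $w$ by $e_g$ outside $\{K>\omega\}$. Apply ellipticity and integrate over $\omega\in(0,1)$, using the coarea formula.

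For the first inequality, let $[x_d]$ be the truncation of $x_d$ to $[-\kappa,\kappa]$, and set $\tilde K(x)=K(x',x_d-[x_d])$. Then $|\tilde K-K|\le C\kappa$, and $\tilde K$ equals $k(x')=K(x',0)$ in the slab $|x_d|\le\kappa$. For $\omega\in(\kappa,1)$ put
$$\chi_\omega=\min\{1,(k-\omega+\kappa)_+/\kappa\}.$$

Use $w$ on $\{\tilde K>\omega\}$ and $w^{\chi_\omega h}$ elsewhere. This is a compact perturbation of the flat wall, so its $\tilde f$-energy is nonnegative.

On the level set $\{\tilde K=\omega\}$ the outer partition agrees with $w^h$. By coarea, the energy created there integrates over $\omega$ to at most $C\|w-w^h\|_1$. The outer graph contributes at most
$$C\int_{\{\omega-\kappa<k\le\omega\}}\gamma(\nabla h)+C\kappa^{-2}\int h^2.$$
Integrating over $\omega$ gives the claim with $(\tilde K-\kappa)_+$ in place of $K$. The two weights differ by at most $C\kappa$. ∎

**Lemma 6.** *For every $\varepsilon_1>0$ there are $m$ and $C_1$ such that, for all $j\ge m$ and all partitions $w$, with $w_i=K_{0,i}*w$,*
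$$L^f_{0,j}(w)\ge-\varepsilon_1D_{0,j+r}(w)-C_1D_{j-m,j+r}(w_{j-m}).\tag{10}$$

*Proof.* Take counterexamples at the origin with $m,C_1\to\infty$, and rescale lengths by $2^j$. We omit the sequence index and pass to subsequences freely. Write $K$ for the rescaled $K_{0,j}$.

Let $A_0$ be the direction of $\nabla w_{j+r}(0)$, chosen arbitrarily if this gradient vanishes. Put $X_0(A)=|A|-A_0\cdot A$. The two $D$ terms in (10) are
$$X=\int K_{0,j+r}X_0(Dw),\qquad Y=\int K_{j-m,j+r}X_0(\nabla w_{j-m}).$$
By (2), both weights are bounded below on the ball $B(0,10d^2)$.

Since $f+C|\cdot|$ is convex, $L^f_{0,j}\ge-CD_{0,j}\ge-CX$. Thus $X>0$ and $Y=o(X)$. To reach a contradiction it suffices to prove, for every fixed small $\kappa$, that
$$L^f_{0,j}\ge-C\kappa X-o(X).\tag{11}$$
If $X\to\infty$, this follows from (9), because $\nabla w_j$ is bounded. Assume therefore that $X$ converges to a finite limit.

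*The limiting partition.* The perimeter in the ball is at most $C(X+1)$. Hence $w\to w_\infty$ in $L^1$ and $A_0\to A_\infty$. Lower semicontinuity and $Y\to0$ give $Dw_\infty=A_\infty|Dw_\infty|$. All jumps of $w_\infty$ thus have the same phases and normal, so $w_\infty$ is a constant or a wall.

Let $A_1=(e_b-e_a)\otimes\nu/\sqrt2$ be a unit jump matrix nearest to $A_0$. Then $X_1\le4X_0$ on jump matrices. We choose a cube $Q$ with an axis along $\nu$, and a reference $\bar w$, as follows.

- If $w_\infty$ is constant on $B(0,3d)$, center $Q$ at $0$ with half-side $3\sqrt d$, and let $\bar w$ be that constant.
- Otherwise $A_1\to A_\infty$. Center $Q$ at the point of the wall nearest to $0$, with half-side $6d$, and let $\bar w$ be the wall $(a,b,\nu)$ through that point.

In both cases $\operatorname{supp}K$ is at distance at least one from $\partial Q$, and
$$\|w-\bar w\|_{L^1(Q)}\to0,\qquad\int_QX_1(Dw)\le CX .$$

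*Reduction to a height function.* In the constant case, (9) gives (11) provided that
$$\|w-\bar w\|_{L^1(\operatorname{supp}K)}\le C\kappa X+o(X).\tag{12}$$
In the wall case we will find, on a slightly smaller cube and after an $o(1)$ vertical shift of the plane, a Lipschitz $h$ with $|h|\le\kappa$ and
$$\|w-w^h\|_1\le C\kappa X+o(X),\qquad\int\gamma(\nabla h)\le CX,\qquad\int h^2=o(X).\tag{13}$$

This also gives (11), for the following reason. We have
$$L^f_{0,j}=\int K\tilde f(Dw)-\tilde f(\nabla w_j(0)),$$
and Lemma 5 handles the first term. For the second, convexity gives $X_0(\nabla w_j(0))\le CY$. The distance of $\nabla w_j(0)$ from $V_{ab}$ is at most $C$ times the volume of the other phases in $\operatorname{supp}K$, which (13) controls. Since $X_0,X_1$ are Lipschitz and $X_1\le4X_0$ on $V_{ab}$, we obtain $X_1(\nabla w_j(0))\le C\kappa X+o(X)$.

If $X$ has a positive limit, (12) and (13) hold with $h=0$. It remains to treat $X\to0$.

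*Estimates on columns.* Put the origin at the center of $Q$, and consider the vertical columns of $Q$. Call a column *good* if $w$ is constant on it or has a single jump, from $a$ up to $b$. Every other type of jump has $X_1(A)\ge|A|/2$. By slicing, the bad columns have total measure at most $CX$.

Let $\eta$ be a probability density on the base. Let $\pi$ be the $\eta$-weighted horizontal variation of $w$ in $Q$, and let $q=\int_Q\eta\,A_1\cdot Dw$. Integration along columns gives $q\le\sqrt2$. By Minkowski's inequality,
$$\int_Q\eta X_1(Dw)\ge\sqrt{\pi^2+q^2}-q\ge\sqrt{\pi^2+2}-\sqrt2\ge\gamma(\pi)/C .$$

Suppose that $F$ is a function on the base whose variation measure is bounded by a constant times the horizontal variation of $w$. Let $\eta_t$ be a smooth mollifier of radius $t$. On a slightly smaller base we then have
$$\int\gamma(\nabla(F*\eta_t))\le CX,\qquad\int\gamma(F-F*\eta_t)\le CtX.\tag{14}$$
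The first estimate follows by translating $\eta_t$ and integrating the preceding inequality. The second follows from the first, applied at an arbitrarily small radius, by Jensen's inequality and $\gamma(t\xi)\le t\gamma(\xi)$.

Let $u(x')$ be the length of the part of a column on which $w\ne\bar w$. It satisfies (14), and $u*\eta_t\to0$ uniformly for fixed $t$. Thus, eventually, $\{u>\kappa/2\}$ has measure at most $CtX/\gamma(\kappa/4)$. Since $t$ is arbitrary,
$$|\{u>\kappa/2\}|=o(X).\tag{15}$$

In the constant case, a good column with $u\le\kappa/2$ differs from $\bar w$ only near an end, outside $\operatorname{supp}K$. Bad columns with $u\le\kappa/2$ contribute at most $C\kappa X$. Together with (15), this proves (12).

*The wall case.* Take a Lipschitz cutoff $\zeta$ equal to one on $[-1,1]$ and supported in $[-2,2]$, and put
$$h_0(x')=\tfrac12\int\zeta(x_d)\big[(\bar w_b-\bar w_a)-(w_b-w_a)\big]dx_d .$$
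This function satisfies (14). On a good column with $u\le\kappa/2$ it is the height of the jump.

Let $\ell$ be a linear functional of bounded norm with $\ell(A_0)=0$. Then $|\ell(A)|^2\le C|A|X_0(A)$. For a Lipschitz test function $\chi$ supported in $Q$, the Cauchy–Schwarz inequality gives
$$\int\chi\,\ell(Dw)=\int\chi\,\ell(\nabla w_{j-m})+\int(\chi-K_{0,j-m}*\chi)\,\ell(Dw)=O(\sqrt Y+2^{-m}\sqrt X)=o(\sqrt X).$$

By the choice of $A_1$, the vector $\nu$ is parallel to row $b$ minus row $a$ of $A_0$. We may therefore take $\ell(A)$ to be any horizontal component of $A_b-A_a$. It follows that $\nabla(h_0*\eta_t)=o(\sqrt X)$ uniformly for each fixed $t$.

Combine this with (14) and let $t\to0$. There are constants $c$ with $\int\gamma(h_0-c)=o(X)$, and $c\to0$ because $h_0\to0$ in $L^1$.

Shift the plane to height $c$, truncate $h_0-c$ at $\pm\kappa$, and mollify at a sufficiently small radius to obtain $h$. The last two estimates of (13) follow. Before this mollification, $w=w^h$ on good columns with $u\le\kappa/2$. Bad columns with $u\le\kappa/2$ contribute $C\kappa X$ to the mismatch, and all remaining columns contribute $o(X)$ by (15). This proves (13). ∎

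Lemma 6 concerns sharp partitions. The next step transfers it to coarse-grained fields.

**Lemma 7.** *For each $\varepsilon>0$ there is $\Gamma_0$ such that (C3) holds for all $\Gamma\ge\Gamma_0$ and all sufficiently large $M$.*

*Proof.* Let $y=v_0$. Take independent unit exponential variables $\mathcal E_c$, and let $w(x)$ be the phase minimizing $\mathcal E_c/y_c(x)$. Then $\mathbb Ew=y$. By Sard's theorem, $w$ is almost surely a partition with piecewise smooth interfaces.

The interface from $a$ to $b$ is the part of the level set
$$\log(y_b/y_a)=\log(\mathcal E_b/\mathcal E_a)$$
on which the other phases lose. At a given point, the probability density for this tie is $\int_0^\infty y_ay_b\,te^{-t}dt=y_ay_b$. The coarea formula therefore gives, for one-homogeneous $g$,
$$\mathbb E\,g(Dw)=\sum_{\{a,b\}}g\big((e_b-e_a)\otimes(y_a\nabla y_b-y_b\nabla y_a)\big)\,dx .$$

Choose $a,b$ attaining $\Theta_0(x)$. All other components of $y$, and their gradients, are $O(\Theta_0(x))$. Hence, for $g=f$ or $g=|\cdot|$,
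$$\mathbb E\,g(Dw)=\big[g(\nabla v_0)+O(\Theta_0)\big]dx.\tag{16}$$

We also have $\mathbb Ew_j=v_j$. For $a,b$ attaining $\Theta_j(x)$, the matrix $\nabla w_j(x)$ differs from $(e_b-e_a)\otimes\nabla w_{j,b}(x)$ by $O(\Theta_j(x))$ in expected norm. The same estimate holds for $v_j$. Convexity on $V_{ab}$ then gives
$$\mathbb Ef(\nabla w_j)\ge f(\nabla v_j)-C\Theta_j.\tag{17}$$

Put $\Pi_i=(K_{i,J+2}*|\nabla w_i|)(0)$, which decreases in $i$. Convolve (10) with $K_{j,J}$. By (2), $K_{j,J}\le8^dK_{j+r,J+2}$, so
$$(K_{j,J}*L^f_{0,j}(w))(0)\ge-8^d\big[\varepsilon_1(\Pi_0-\Pi_{j+r})+C_1(\Pi_{j-m}-\Pi_{j+r})\big].$$
The average of the right side over $M<j\le2M$ is at least
$$-8^d\big(\varepsilon_1+C_1(m+r)/M\big)(\Pi_0-\Pi_{J+2}).$$
Choose $\varepsilon_1=\varepsilon/(2\cdot8^d)$, and then $M$ large. The coefficient is now at most $\varepsilon$ in absolute value.

Take expectations, using (16), (17) and $\mathbb E\Pi_{J+2}\ge|\nabla v_{J+2}(0)|$. Lemma 1(c) and (2) bound the $\Theta$ errors by the $\Delta$ terms of $\Phi$, with a constant $\Gamma_0$ independent of $M$. Thus $\Phi(v)\ge\Delta_J(0)$.

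Finally, if $\tau(v)\ge1$ then $\Theta_J(0)>0$. Lemma 1(c) gives $\Delta_J(0)>0$, and so $\Phi(v)>0$. ∎

### Convergence of the bounds

*Proof of Theorem 1.* Take any rationals $\rho\le\rho^*$ and $\varepsilon>0$. Choose $f$ by Lemma 3, accurately enough for Lemma 4 to apply with $\varepsilon/2$. Choose $j_0$ and $\Gamma$ large enough for Lemmas 4 and 7 and for the lower bound on $\Gamma$ in (C1). These choices do not depend on $M$. For large $M$, all three conditions hold.

Enumerate all candidate certificates and run their verifications in parallel. By Proposition 1, the accepted ones give valid lower bounds, and we have just shown that their supremum is $\rho^*$. Run the upper bound calculation alongside, and stop when the gap is below the prescribed accuracy.

For the second algorithm, let $G_p$ be the set of lowest-energy configurations of period $p$. Run the lower bound calculation for all $G_p$ in parallel, and halt at the first positive bound. Halting proves that this $G_p$ is the complete set of periodic ground states and satisfies the Peierls condition. Conversely, if the condition holds for $G$, then $G=G_p$ for any common period $p$, so the algorithm halts. ∎

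### Termination of the MAX-MIN bound for a single structure

*Proof of Theorem 2.* Take $\rho=\rho^*>0$. For distinct $a,b\in G$, write $b=\theta a$ with $\theta$ a lattice translation. Translating both phases leaves $T$ unchanged, and $\theta^pa=a$.

Inside phase $a$, stack slabs of $\theta a,\dots,\theta^{p-1}a$, of unit thickness and width $t$, normal to $\nu$. Ellipticity gives
$$pT(a,b,\nu)t^{d-1}+O(t^{d-2})\ge0 .$$
Hence $T\ge0$, and Lemma 4 applies with $f=0$.

Average (8) over $j_0<j\le j_0+M$ and convolve with $U_l$, where $l=j_0+M+6$. Let $\chi$ be a $2^{-l}$-Lipschitz cutoff equal to one on $Q(0,2^l)$ and supported in $Q(0,2^{l+1})$. Let $N'$ count the defects in $Q(0,2^{l+2})$.

Repeat the telescoping of Lemma 1(a) with weight $\chi$. Shifting the weight at scale $j$ costs at most $C_d2^{j-l}N'$, so $\sum_j\int\chi\lambda_j\le C_dN'$. We obtain
$$\sum_x\alpha_x\psi_x\ge-C_d(\varepsilon+\Gamma/M)\sum_x\alpha'_xn_x .$$
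Here $\alpha$ is the average of the kernels $U_l*K_j$, sampled on the lattice, and $\alpha'$ is the uniform probability on the sites of $Q(0,2^{l+2})$. The weights $\alpha_x$ sum to one because each $K_j$ has the convolution factor $U_0$.

Choose $\varepsilon$ small and then $M$ large. For every $\sigma$,
$$e_G+\sum_x\alpha_x\varphi_x+\rho\sum_x(\alpha'_x-\alpha_x)n_x\ge e_G .$$
The left side redistributes the original ECIs with total weight one and adds translates of $n_0$ with total weight zero. It is therefore an admissible block energy. Its minimum is $e_G$, attained on $G$. ∎

## Computational performance

We report no numerical experiments, and the certificates constructed here may be far too large for practical use. The absence of a general time bound for the ground state search is unavoidable.

**Proposition 2.** *In two dimensions it is undecidable whether $\rho^*(G)>0$. No computable function of the input bounds the halting time of the second algorithm of Theorem 1.*

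*Proof.* Take as species a set of Wang tiles and a blank. Set $E_x=0$ if the $3\times3$ window at $x$ is entirely blank or is a correctly matched patch of tiles, and $E_x=1$ otherwise. Let $G$ contain only the blank configuration.

If the tiles tile the plane, large patches show that $\rho^*=0$. Otherwise some square cannot be tiled. Every defect then lies within a bounded distance of a site with $E_x=1$, so $\rho^*>0$. Tileability is undecidable by Berger's theorem [16].

A computable time bound would let us decide whether the algorithm halts with this $G$ as its output, and so would decide tileability. ∎

## Conclusion

We have shown that the periodic ground states of a generalized Ising model can be found and proved in finite time whenever the Peierls condition holds. The algorithm needs no assumption on the size of the unit cell, the number of variants, or the symmetry relating them. For a single structure, the MAX-MIN bound itself suffices after one explicit local function is added. This answers, for that class, the question in [1] of which further clusters to introduce.

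For a proposed set of ground states, the method proves optimality when $\rho^*>0$ and refutes it when $\rho^*<0$. It gives no verdict when $\rho^*=0$, and it does not treat aperiodic or infinitely degenerate ground states.
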